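\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bq}{\mathbf q}
\newcommand{\tq}{\widetilde{\mathbf q}}
\newcommand{\toba}{\mathcal B}
\newcommand{\dpn}{\widetilde{\mathcal B}}
\newcommand{\hb}{\widehat{\mathcal B}}
\newcommand{\Hi}{\mathcal H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ot}{\otimes}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
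\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Eminent and Noetherian pre-Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the last open cases, Cartan types $A_\theta$ and $D_\theta$ at
$q=-1$, of the problem of finding a pre-Nichols algebra of finite
Gelfand-Kirillov dimension that covers all the others. For $A_\theta$,
$\theta\ge4$, it is Angiono's distinguished pre-Nichols algebra. For
$D_\theta$ it is a larger algebra, coming from a quantum group of type
$C_\theta$ or $F_4$. For $A_2$ and $A_3$ it does not exist, and we describe
what replaces it. We also prove that, for every connected braiding of
diagonal type, a $\Z^\theta$-graded pre-Nichols algebra is Noetherian if and
only if it has finite Gelfand-Kirillov dimension.
\end{abstract}
\maketitle

\section{Introduction}

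\subsection{}
At a root of unity, the positive part of the De Concini-Procesi quantum group
projects onto that of the small quantum group, which is a Nichols algebra.
Angiono \cite{A} extended this picture to every braided vector space $V$ of
diagonal type with $\dim\toba(V)<\infty$. The graded braided Hopf algebras
between $T(V)$ and $\toba(V)$ are called \emph{pre-Nichols algebras}. He
singled out one of them, the \emph{distinguished} pre-Nichols algebra
$\dpn(V)$. He proved that it is Noetherian, has finite Gelfand-Kirillov
dimension, and is an extension of $\toba(V)$ by a skew-central Hopf
subalgebra. With Andruskiewitsch he conjectured that $\dpn(V)$ covers every
Noetherian pre-Nichols algebra of finite $\GK$.

\subsection{}
A pre-Nichols algebra of finite $\GK$ that covers all those of finite $\GK$
is called \emph{eminent} \cite{AS}. Assume that the diagram of $V$ is
connected. Andruskiewitsch and Sanmarco \cite{AS} and Angiono, Campagnolo and
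Sanmarco \cite{ACS1,ACS2} found the eminent algebra in all types except Cartan
$A_\theta$ and $D_\theta$ at $q=-1$. It equals $\dpn(V)$ apart from five
diagrams. (Their work assumed a conjecture since proved in \cite{AGI}.) The
two missing families are excluded in \cite{AC}, and are still listed as open
by Andruskiewitsch, Heckenberger and Vendramin \cite{AHV}. Lentner \cite{Le},
following a remark of Heckenberger, had noticed that the quantum group of type
$G_2$ at a fourth root of unity conflicts with a conjecture in \cite{A}; its
braiding is $A_2$ at $-1$.

It is conjectured in \cite{AHV} that a post-Nichols algebra, that is, the
graded dual of a pre-Nichols algebra, is Noetherian exactly when it is finitely
generated of finite $\GK$. In diagonal type this is proved there for Nichols
algebras, and the ``if'' part is obtained under restrictions that exclude the
two families above. Our results are the following.

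\subsubsection{}
At $q=-1$, the algebra $\dpn(V)$ is eminent in type $A_\theta$, $\theta\ge4$.
In type $D_\theta$ there is an eminent pre-Nichols algebra, strictly larger
than $\dpn(V)$. Its $\GK$ is $\theta^2-1$ for $\theta\ge5$ and $21$ for
$\theta=4$. See Theorem \ref{thm:eminent}.

\subsubsection{}
In types $A_2$ and $A_3$ at $q=-1$ there is no eminent pre-Nichols algebra,
although finite $\GK$ forces $\GK\le21$; see Theorem \ref{thm:none}. In each
type the $\Z^\theta$-graded pre-Nichols algebras of finite $\GK$ fall into
exactly seven classes, each with a smallest and a largest member; see Theorem
\ref{thm:seven}. The conjecture of \cite{A} is thereby decided for every
connected diagram, see Corollary \ref{cor:final}.

\subsubsection{}
For any connected diagram, a $\Z^\theta$-graded pre-Nichols algebra has finite
$\GK$ if and only if it is Noetherian, if and only if its graded dual is
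Noetherian; see Theorem \ref{thm:noeth}. So the two hypotheses in the
conjecture of \cite{A} are equivalent in the graded case, and the conjecture
of \cite{AHV} holds for $\Z^\theta$-graded post-Nichols algebras with
connected diagram.

\subsection{}
Section \ref{sec:prel} collects the results that we quote. Section
\ref{sec:central} treats central extensions, which in special cases appear in
\cite{A,ACS2,AC}. Section \ref{sec:noeth} deals with the Noetherian property.
It combines chains of coideal subalgebras, as in \cite{AHV}, with coideal
subalgebras defined by a slope, an idea used in \cite{AAH}. Section
\ref{sec:cartan} treats Cartan type at $-1$. Adjoining primitive elements to a
diagram is the basic tool of \cite{AS}, where new examples in type $D_\theta$
were anticipated; our construction uses the short root subsystems that occur in
\cite{Le}. Types $A_2$ and $A_3$ occupy Section \ref{sec:small}.

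\subsection{}
Some questions remain. In types $A_2$ and $A_3$ we bound, but do not compute,
the $\GK$ of the largest member of the six classes not containing $\toba(V)$.
We also do not decide which of the seven largest members are quotients of
others. Finally, our proof that Noetherian implies finite $\GK$ needs both the
$\Z^\theta$-grading and the connectedness of the diagram.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}
The field $\ku$ is algebraically closed of characteristic $0$. The space $V$
has a basis $x_1,\dots,x_\theta$ and braiding matrix $(q_{ij})$. Let $\bq$ be
the associated bicharacter of $\Lambda=\Z^\theta=\bigoplus\Z\alpha_i$, and
$\tq(\beta,\gamma)=\bq(\beta,\gamma)\bq(\gamma,\beta)$. The diagram of $V$ has
vertices labelled $q_{ii}$, and an edge labelled
$\widetilde q_{ij}=q_{ij}q_{ji}$ when this scalar is not $1$.
\emph{We always assume that the diagram is connected and $\theta\ge2$.}

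For $u,v$ of degrees $\beta,\gamma$ put $[u,v]_c=uv-\bq(\beta,\gamma)vu$. If
$u,v$ are primitive and $\tq(\beta,\gamma)=1$, then $[u,v]_c$ is primitive. We
write $x_{ij}=[x_i,x_j]_c$, and $\ad$ for the braided adjoint action. The
height $\hgt$ is the sum of the coordinates.

The ideal defining a pre-Nichols algebra is compatible with the braiding. Hence
it is homogeneous for $G=\Lambda/\Lambda_0$, where $\Lambda_0$ consists of the
elements of height $0$ in both kernels of $\bq$. We say that a pre-Nichols
algebra is \emph{graded} if it is $\Lambda$-graded. Degrees and Hilbert series
$\Hi_B=\sum\dim B_\gamma\,t^\gamma$ are taken in $G$, or in $\Lambda$ for
graded algebras. Sections \ref{sec:prel} and \ref{sec:central} apply to these
groups and to any intermediate one. Ideals are homogeneous, and so are the
primitive elements that we consider. Morphisms are the identity on $V$.

The graded dual of $B$ is $B^*$. For $A=T(V)/I$, the space of minimal
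relations is $\Rel(A)=I/(VI+IV)$. Matrices with the same diagram differ by a
twist, which identifies their graded pre-Nichols algebras and preserves
Hilbert series \cite{AS}.

\subsection{Coideal subalgebras and root systems}

\begin{proposition}[{\cite[Proposition 3.6]{AAGMV}}]\label{prop:free}
Let $B$ be a connected Hopf algebra in a category of Yetter-Drinfeld modules.
Then $E\mapsto C=B/BE^+$ is a bijection from right coideal subalgebras to
quotient left module coalgebras, with inverse $C\mapsto{}^{\co C}B$. Moreover
$B\simeq C\ot E$ as a left $C$-comodule and right $E$-module.\qed
\end{proposition}

In the graded situation this gives $\Hi_B=\Hi_C\Hi_E$. We also use repeatedly
that a nonzero element of minimal degree in a Hopf ideal is primitive.

\begin{theorem}[\cite{AGI,AHV}]\label{thm:nichols}
For $W$ of diagonal type, the following are equivalent: $\GK\toba(W)<\infty$;
$\toba(W)$ is Noetherian; the root system of $W$ is finite.\qed
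\end{theorem}

We need two facts from Heckenberger's classification \cite{H}. First, the
valency of the vertices is bounded over all diagrams with finite root system.
Second, a connected diagram of rank at least $2$ with all labels $\pm1$ has
finite root system if and only if it is a Dynkin diagram of type $A$, $D$ or
$E$ with all labels $-1$.

\subsection{Degenerations}\label{ss:deg}
Let $B$ be a pre-Nichols algebra of $V$. It has finite $\GK$ if and only if
$\Hi_B$ has polynomial growth. A total order on the group $\Lambda$ induces a
Hopf filtration of $B$. The associated graded object is a \emph{graded}
pre-Nichols algebra with the same Hilbert series over $G$.

Next let $W\supseteq V$ be a finite-dimensional homogeneous space of primitive
elements of $B$. The powers of $\ku+W$ form a Hopf filtration, and the
associated graded object $\gr_WB$ is a pre-Nichols algebra of $W$. It retains
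the grading of $B$, with the same Hilbert series. The filtration is finite in
each degree. So if $\gr_WB$ or its dual is Noetherian, then so is $B$ or $B^*$,
respectively.

\section{Central extensions}\label{sec:central}

\begin{definition}
A degree $\gamma$, or an element of that degree, is \emph{transparent} if
$\tq(\gamma,\alpha_i)=1$ for all $i$. An element $z$ is \emph{central} if
$[z,x_i]_c=0$ for all $i$. A morphism $\pi:B\to A$ of pre-Nichols algebras is
\emph{central}, and $B$ is a \emph{central extension} of $A$, if
$Z={}^{\co\pi}B$ lives in transparent degrees. A pre-Nichols algebra is
\emph{reduced} if it has no nonzero central transparent primitive element.
\end{definition}

Transparent degrees form a subgroup that contains no $\alpha_i$. Since
$\Hi_Z=\Hi_B/\Hi_A$, centrality depends only on Hilbert series. A composite is
central if and only if both factors are.

\begin{lemma}\label{lem:central}
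Let $\pi:B\to A$ be central and $Z={}^{\co\pi}B$.
\begin{enumerate}
\item The elements of $Z$ are central. The primitive elements of $\ker\pi$ lie
in $Z$.
\item $Z^+/(Z^+)^2$ is a quotient of the transparent part of $\Rel(A)$.
\item $Z^+$ maps to $0$ in every reduced quotient of $B$. If $A$ is reduced,
then $Z=B^{\co\pi}$ is a Hopf subalgebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $z\in Z$, the element $[z,x_i]_c$ lies in $Z$ and has non-transparent
degree, so it is $0$. The second claim is clear.

(2) By (1), $\ker\pi=BZ^+=Z^+B$. Its space of minimal generators as an ideal
is $BZ^+/B^+Z^+$. This is a quotient of $\Rel(A)$, and it equals
$Z^+/(Z^+)^2$ because $B$ is free over $Z$.

(3) Let $Z'$ be the smallest subspace with $\Delta(Z)\subseteq Z\ot Z'$. It is
a subcoalgebra containing $Z$ and living in transparent degrees. For $z\in Z$
write $\Delta(z)=\sum z'\ot z''$ with homogeneous, linearly independent
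$z'\in Z$. As the $z'$ are central and transparent,
$0=\Delta[z,x_i]_c=\sum z'\ot[z'',x_i]_c$. Thus $Z'$ is central. In any
quotient of $B$, an element of least positive height in the image of $Z'$ is
central, transparent and primitive. So in a reduced quotient this image is
$\ku$. If $A$ is reduced, we obtain $Z'\subseteq Z\cap B^{\co\pi}$. Hence
$Z=Z'$ is a Hopf subalgebra, and $Z=B^{\co\pi}$ since both have Hilbert series
$\Hi_B/\Hi_A$.
\end{proof}

\begin{lemma}\label{lem:red}
Every pre-Nichols algebra $B$ is a central extension of a unique reduced one,
$B_\red$. If $B_\red\ne\toba(V)$, then $B_\red$ has a nonzero non-transparent
primitive element of height at least $2$.
\end{lemma}
\begin{proof}
Choose a central $B\to A$ with maximal kernel. If $z\in A$ is a central
transparent primitive element, then $\ku[z]$ is a Hopf subalgebra and
$A\to A/Az$ is central by Proposition \ref{prop:free}. So $z=0$, and $A$ is
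reduced. Uniqueness follows from Lemma \ref{lem:central}(3).

Let $z\neq0$ have least height in $\ker(A\to\toba(V))$, so $z$ is primitive. If
$z$ is transparent, then some $[z,x_i]_c$ is nonzero. This element is primitive
and not transparent.
\end{proof}

In particular, $A$ is reduced if and only if it has no proper central quotient.

\begin{proposition}\label{prop:hat}
Let $A$ be reduced.
\begin{enumerate}
\item Some central extension $\widehat A$ of $A$ covers all the others.
\item Suppose that $A$ and $A^*$ are Noetherian and $\GK A<\infty$. Then every
central extension $B$ of $A$ has the same three properties.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $L\subseteq T(V)^*$ be the subalgebra generated by the duals $B^*$ of
all central extensions. It is a Hopf subalgebra, so $\widehat A=L^*$ is a
pre-Nichols algebra covering every $B$. Put $\mathfrak a=(A^*)^+$. The
annihilators of ${}^{\co\pi}B$ and $B^{\co\pi}$ are the two one-sided ideals of
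$B^*$ generated by $\mathfrak a$. So $\mathfrak aB^*=B^*\mathfrak a$ by Lemma
\ref{lem:central}(3), and therefore $\mathfrak aL=L\mathfrak a$. The algebra
$L/L\mathfrak a$ is generated by the images of the $B^*/B^*\mathfrak a$, so it
lives in transparent degrees. It is dual to the coinvariants of
$\widehat A\to A$.

(2) As $A$ is Noetherian, $\Rel(A)$ is finite-dimensional, and hence so is
$U=Z^+/(Z^+)^2$. Filter $B$ by the powers of the Hopf ideal $BZ^+$. By freeness
and Lemma \ref{lem:central}, $\gr B$ is the braided tensor product of the Hopf
algebras $A$ and $\gr Z$. The latter is braided commutative and generated by
the primitive space $U$, whose diagram has labels $\pm1$ and no edges. Thus
$\gr Z=\toba(U)$, and $\GK B<\infty$.

Both $\gr B$ and its dual have finitely many normal homogeneous elements of
positive height, the quotients by which are $A$ and $A^*$. So both are
Noetherian \cite[Lemma 8.2]{ATV}. As the filtration is finite in each degree,
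$B$ and $B^*$ are Noetherian.
\end{proof}

\section{Noetherian pre-Nichols algebras}\label{sec:noeth}

\subsection{Rays}
Let $B$ be a connected $\N_0^\theta$-graded braided Hopf algebra with
finite-dimensional components and braiding given by a bicharacter. A
\emph{ray} of $B$ is a half-line $\R_{>0}\gamma$ that meets the support of
$\log\Hi_B$. Fix a linear form $f$ on $\R^\theta$ such that the \emph{slope}
$f/\hgt$ separates the rational half-lines in the positive cone.

\begin{lemma}\label{lem:rays}
If $B$ is left Noetherian, then it has finitely many rays. If $B$ has finitely
many rays, then so do its graded Hopf quotients.
\end{lemma}
\begin{proof}
For $s\in\R$ let $E_s$ be the largest graded right coideal of $B$ supported in
the half-space $f\le s\hgt$. It is a subalgebra. We claim that the positive
part of $C=B/BE_s^+$ is supported in $f>s\hgt$.

Otherwise take a counterexample $c$ of least height; it is primitive. Let
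$\lambda:B\to C\ot B$ be the coaction, and
$X=\lambda^{-1}((\ku1+\ku c)\ot B)$. This is a graded right coideal, and it
strictly contains $E_s$ by Proposition \ref{prop:free}. For $b\in X$ we have
$\lambda(b)=1\ot b+c\ot b'$, with $b'\in E_s$ by coassociativity, and $b'=0$
only if $b\in E_s$. Hence $X$ is supported in $f\le s\hgt$. This contradicts
the maximality of $E_s$.

Since $\Hi_B=\Hi_C\Hi_{E_s}$, the series $\log\Hi_{E_s}$ is the part of
$\log\Hi_B$ of slope at most $s$. So the increasing family $(E_s)$ jumps
exactly at the slopes of the rays. If there are infinitely many rays then,
changing the sign of $f$ if necessary, there is a strictly increasing sequence
of slopes. The corresponding left ideals $BE_s^+$ increase strictly, by
Proposition \ref{prop:free}.

For a Hopf subalgebra $B'$ the analogous coideals are $E_s\cap B'$, so
finiteness of the set of rays passes to $B'$. As it depends only on $\Hi_B$, it
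passes to quotients by duality.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $W\supseteq V$ be a finite-dimensional space graded by
$\N_0^\theta\smallsetminus\{0\}$, with braiding given by $\bq$ and connected
diagram. If $\toba(W)$ has finitely many rays, then the root system of $W$ is
finite.
\end{lemma}
\begin{proof}
Compose the degree map of the root lattice of $W$ with $(\hgt,f)$. By the PBW
theorem \cite{Kh}, the roots go to nonzero vectors on finitely many lines
$\ell_1,\dots,\ell_r$ of $\R^2$, which we order by slope. Here $r\ge2$, since
$V\subseteq W$. We view the roots of all reflections of $W$ in the original
lattice. We show by induction on $k$ that $\ell_1,\dots,\ell_k$ carry finitely
many roots, and that some sequence of reflections changes the signs of exactly
those roots.

Perform the reflections given for $k-1$. The positive roots now map into a
pointed cone with an edge on $\ell_k$. So those on $\ell_k$ are the positive
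roots of the proper subdiagram $W_J$ formed by the simple roots on $\ell_k$.
Let $S$ be the set of positive roots whose coefficients outside $J$ add up to
$1$. These are the degrees of
$$M=\sum_{j\notin J}\ad\toba(W_J)(x_j).$$
The image of $S$ lies in finitely many translates of $\ell_k$, all different
from $\ell_k$. Each of them meets the other lines in finitely many points, and
each point is the image of finitely many positive roots. Hence $S$ is finite
and $\dim M<\infty$.

Given $m\in J$, take a shortest path $j,m_1,\dots,m_p=m$ starting outside $J$.
Then $(\ad x_{m_p})\cdots(\ad x_{m_1})x_j\ne0$. So $x_m$ acts nontrivially on
$M$, and the simple root $\alpha_m$ belongs to $S-S$.

Next, $W$ can be reflected at each $i\in J$; that is, for $m\ne i$ some
$u_n=(\ad x_i)^nx_m$ vanishes. For $m\notin J$ this holds because
$\dim M<\infty$. Let $m\in J$. The Yetter-Drinfeld module $M$ is a module over
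the quantum double of the bosonization of $\toba(W_J)$. In the double, with the
notation of \cite[\S2.4]{A},
$$u_nF_i-F_iu_n=(n)_{q_{ii}}\,(q_{ii}^{n-1}\widetilde q_{im}-1)\,L_iu_{n-1},$$
where $L_i$ is invertible. For large $n$, $u_n$ acts on $M$ by zero. As
$u_0=x_m$ does not, one of these scalars vanishes, and then so does the
corresponding $u_n$.

A reflection at a vertex of $J$ preserves $S$ and the connectedness of $W$, so
these arguments can be repeated. Thus $W_J$ admits all reflections, and its
real roots lie in the finite set $S-S$. Its root system is therefore finite
\cite[Chapter 10]{HSb}. A longest element of its Weyl groupoid completes the
inductive step.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:noeth}
Let $V$ be of diagonal type with connected diagram, and let $B$ be a
pre-Nichols algebra of $V$. If $\GK B<\infty$, then $B$ and $B^*$ are
Noetherian. Conversely, if $B$ is $\Z^\theta$-graded and $B$ or $B^*$ is left
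Noetherian, then $\GK B<\infty$.
\end{theorem}
\begin{proof}
Call an algebra \emph{small} if its Hilbert series has polynomial growth (for
the first assertion) or if it has finitely many rays (for the second). In both
cases $B$ is small. Smallness depends only on the Hilbert series and passes to
quotients.

Consider finite-dimensional spaces $W\supseteq V$ graded in non-transparent
degrees of positive height. Let $C$ be a small pre-Nichols algebra of $W$,
compatible with this grading. Every vertex of $W$ is adjacent to a vertex of
$V$, so $W$ is connected. Its root system is finite, by Theorem
\ref{thm:nichols} or Lemma \ref{lem:finite}. Since valencies are bounded,
$\dim W$ is bounded.

We prove by descending induction on $\dim W$ that $C$ and $C^*$ are Noetherian
and $\GK C<\infty$. By Proposition \ref{prop:hat} we may assume that $C$ is
reduced. If $C=\toba(W)$, apply Theorem \ref{thm:nichols}. Otherwise Lemma
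\ref{lem:red} gives a non-transparent primitive element $y\notin W$. The
inductive hypothesis applies to $\gr_{W\oplus\ku y}C$, and we conclude by
\S\ref{ss:deg}.
\end{proof}

\section{Braidings of Cartan type at $-1$}\label{sec:cartan}

From now on $q_{ii}=-1$ and $\widetilde q_{ij}=(-1)^{a_{ij}}$, where $(a_{ij})$
is a Cartan matrix of type $A$, $D$ or $E$. Let $\Delta_+$ be its set of
positive roots, and put $(\alpha_i,\alpha_j)=a_{ij}$. Then
$$\bq(\gamma,\gamma)=(-1)^{(\gamma,\gamma)/2},\qquad
\tq(\beta,\gamma)=(-1)^{(\beta,\gamma)},\qquad
\Hi_{\toba(V)}=\prod_{\beta\in\Delta_+}(1+t^\beta).$$
So $\gamma$ is transparent if and only if $\gamma/2$ is a weight.

\subsection{The largest central extension}
Let $\Sigma$ be the set of transparent sums of two orthogonal positive roots.
Half of such a sum is a weight of norm $1$. Hence $\Sigma$ is empty except in
type $D_\theta$, $\theta\ge3$, where $D_3=A_3$. With the simple roots
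$\epsilon_i-\epsilon_{i+1}$ and $\epsilon_{\theta-1}+\epsilon_\theta$, we have
$\Sigma=\{2\epsilon_1,\dots,2\epsilon_{\theta-1}\}$ for $\theta\ne4$. For
$\theta=4$, $\Sigma$ is the union of the three images of this set under
triality, and has $9$ elements. Put $\Xi=\{2\beta:\beta\in\Delta_+\}\cup\Sigma$.

\begin{lemma}\label{lem:rel}
For $\sigma$ transparent, $\dim\Rel(\toba(V))_\sigma\le1$, and this space is
zero unless $\sigma\in\Xi$.
\end{lemma}
\begin{proof}
Order the letters $x_i$. Call a word \emph{standard} if it is not, in
$\toba(V)$, a linear combination of lexicographically greater words of the same
degree. By Kharchenko's theorem \cite{Kh} there is one standard Lyndon word
$w_\beta$ for each $\beta\in\Delta_+$, and the standard words are the strictly
decreasing products of these. The non-standard words whose proper subwords are
all standard index a Gr\"obner basis, so it suffices to count them in degree
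$\sigma$. Such a word is either $w_\beta^2$, or a Lyndon word
$w_\beta w_\gamma$ with $w_\beta<w_\gamma$.

If $(\beta,\gamma)=\pm1$, then $\beta+\gamma$ is congruent to a root modulo
$2\Lambda$, so it is not transparent. Hence $\sigma\in\Xi$. If $\sigma=2\beta$,
the only candidate is $w_\beta^2$.

Let $\sigma\in\Sigma$. Restricting to the support of $\sigma$, and using
triality, we may assume that $\sigma=2\epsilon_1$ in $D_n$. The case $n=2$ is
clear. For $n\ge3$ take $x_1$ to be the smallest letter. The candidates are the
products of $u=w_{\epsilon_1-\epsilon_j}$ and $u'=w_{\epsilon_1+\epsilon_j}$,
$2\le j\le n$. Both words contain $x_1$ exactly once, at the beginning, so all
their prefixes are standard Lyndon words.

Suppose that $j<n$. Then $\epsilon_1-\epsilon_j$ is the only root of height
$j-1$ involving $\alpha_1$. So $u'=uau''$, with $a$ a letter and $u''$
nonempty. The proper prefix $u\cdot ua$ of $uu'$ is a Lyndon word. It contains
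$x_1$ twice, so its degree is not a root and it is not standard. Thus only
$j=n$ contributes.
\end{proof}

The following construction will be used twice. Take a finite root system, with
$d_i=1$ on the short simple roots, and the braiding over $\ku(v)$ given by
$p_{ii}=v^{d_i}$, and $p_{ij}=v^{d_ia_{ij}}$, $p_{ji}=1$ for $i<j$. Its Nichols
algebra is a twist of the generic positive quantum group, with Hilbert series
$\prod_{\beta>0}(1-t^\beta)^{-1}$ \cite{Lu}. The subalgebra generated over
$\ku[v]_{(v+1)}$ by the Chevalley generators $e_i$ is a braided Hopf algebra
whose components are free of finite rank. Setting $v=-1$ gives a graded
pre-Nichols algebra with the same Hilbert series. We call it the
\emph{specialization} of the given type.

\begin{proposition}\label{prop:big}
There is a graded pre-Nichols algebra $\hb(V)$ with
\begin{equation}\label{eq:hilb}
\Hi_{\hb(V)}=\prod_{\beta\in\Delta_+\cup\Sigma}\frac1{1-t^\beta}
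=\Hi_{\toba(V)}\prod_{\sigma\in\Xi}\frac1{1-t^\sigma}.
\end{equation}
Its defining ideal $\widehat I$ is generated by non-transparent elements.
Consequently $\hb(V)$ covers every pre-Nichols algebra without nonzero
non-transparent primitive elements of height at least $2$. In particular it
is the largest central extension of $\toba(V)$.
\end{proposition}
\begin{proof}
If $\Sigma$ is empty, take a twist of the specialization of the type of $V$.
In type $D_\theta$, let $U$ be the specialization of type $C_\theta$ if
$\theta\neq4$, and of type $F_4$ if $\theta=4$. The short roots form a system
of type $D_\theta$.

Let $U_0\subset U$ be generated by the $e_i$ with $i$ long, and let $K$ be the
algebra of right coinvariants of the projection $U\to U_0$. Then
$U\simeq K\ot U_0$, and $K$ is generated by $W=\sum\ad U_0(e_j)$, the sum over
short $j$. At $v=-1$ the long simple roots are orthogonal to all degrees for
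the form $\tq$. So $W$ consists of primitive elements, and $K$ is a pre-Nichols
algebra of $W$.

Now $\Hi_K$ is the product of the $(1-t^\beta)^{-1}$ over the positive roots
that are not sums of long simple roots. These form the set
$\Delta_+\cup\Sigma$. Thus the degrees of $W$ are the roots containing exactly
one short simple root, namely
$\alpha_1,\dots,\alpha_{\theta-1},\alpha_{\theta-1}+\alpha_\theta$ in
$C_\theta$, and $\alpha_4,\alpha_3,\alpha_2+\alpha_3,\alpha_1+\alpha_2+\alpha_3$
in $F_4$. They are the simple roots of $D_\theta$. A twist of $K$ is the
required $\hb(V)$.

By \eqref{eq:hilb}, $\hb(V)\to\toba(V)$ is central. Lemmas \ref{lem:central}
and \ref{lem:rel} and the equality \eqref{eq:hilb} force its algebra of
coinvariants to have exactly one generator in each degree $\sigma\in\Xi$.
Lifts $z_\sigma\in T(V)$ of these generators give a basis of the transparent
part of $\Rel(\toba(V))$. Complete them by non-transparent elements $r_k$ to a
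minimal set of relations of $\toba(V)$.

In $\hb(V)$ we have $r_k=\sum z_\sigma b_\sigma$, with $b_\sigma$ of positive
height because $r_k$ is not transparent. Subtracting, we may assume
$r_k\in\widehat I$. Let $I\subseteq\widehat I$ be generated by the $r_k$ and
the $[z_\sigma,x_i]_c$. Then $T(V)/I$ is spanned by ordered monomials in the
$z_\sigma$ times lifts of a basis of $\toba(V)$. So $I=\widehat I$ by
\eqref{eq:hilb}.

Finally, if $\hb(V)$ does not cover $B$, then a generator of $\widehat I$ of
least height with nonzero image in $B$ is primitive there. The last assertion
follows from Lemma \ref{lem:central}(1).
\end{proof}

\begin{remark}
The only property of $\dpn(V)$ used below is its Hilbert series
$\prod_{\beta\in\Delta_+}(1-t^\beta)^{-1}$, stated in \cite[\S3.1]{A}. We do
not rely on published presentations. The proof above shows that $\toba(V)$ has
a minimal relation in every degree in $\Sigma$, for instance in degree
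$2\alpha_1+2\alpha_2+\alpha_3+\alpha_4$ in type $D_4$. A presentation of
$\dpn(V)$ must include these relations.
\end{remark}

\subsection{Reflections}
For a graded pre-Nichols algebra $B$, let $\nu(B)$ be the part of
$\log(\Hi_B/\Hi_{\toba(V)})$ in non-transparent degrees. It is supported in
$\N_0^\theta$. A morphism $B\to A$ is central if and only if $\nu(B)=\nu(A)$.
If it is not central, the terms of least height of $\nu(B)-\nu(A)$ are those of
the non-transparent part of $\Hi_B/\Hi_A$, so they are positive.

Let $\fP_i$ be the poset of graded pre-Nichols algebras in which $x_i^2=0$ and
$x_{ij}=0$ whenever $a_{ij}=0$. The simple reflections $s_i$ act on series
through the exponents.

\begin{proposition}\label{prop:refl}
The poset $\fP_i$ has an automorphism $\rho_i$ such that
$\nu(\rho_iB)=s_i\nu(B)$. It preserves reducedness and finiteness of $\GK$.
\end{proposition}
\begin{proof}
Let $\toba_i=\ku[x_i]/(x_i^2)$ and
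$M=\sum_{j\ne i}\ad\toba_i(x_j)\subset\toba(V)$. The members of $\fP_i$ are the
bosonizations $K\#\toba_i$, where $K$ is a Hopf quotient of $T(M)$ containing
$M$, in the category of Yetter-Drinfeld modules over $\toba_i\#\ku\Lambda$.

Heckenberger and Schneider \cite{HS} give a braided monoidal isomorphism
$\Omega$ from this category to the one for $\toba_i^*$. It preserves the
underlying $\Lambda$-graded spaces and sends $M$ to the analogous object for
the $i$-th reflection of $V$; see also \cite[Chapter 13]{HSb}. The reflection
has the same diagram as $V$. So, after a twist,
$K\#\toba_i\mapsto\Omega(K)\#\toba_i^*$ is an automorphism of $\fP_i$.

It replaces $\Hi_K$ by $s_i\Hi_K$, hence $\Hi_B/\Hi_{\toba(V)}$ by its image
under $s_i$. Growth is unchanged, because $\hgt$ and $\hgt\circ s_i$ are both
positive on the degrees of $M$. Central morphisms are preserved, and so is
reducedness.
\end{proof}

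A \emph{twin} of the vertex $k$ is a nonzero primitive element of height at
least $2$ whose degree is congruent to $\alpha_k$ modulo transparent degrees.

\begin{lemma}\label{lem:twin}
Let $B$ be a pre-Nichols algebra.
\begin{enumerate}
\item Suppose $\GK B<\infty$. Then $x_{ij}=0$ if $a_{ij}=0$ and
$\alpha_i+\alpha_j$ is not transparent. Twins occur only for the end vertices
in type $A_\theta$. If $\theta\geq3$, there is at most one twin up to scalars.
If $\theta=2$, only one of the two vertices can have twins. If $\theta\le3$,
every nonzero non-transparent primitive element of height at least $2$ is a
twin.
\item Suppose that $B$ is graded and reduced, and that either $\GK B<\infty$ or
$V$ has type $D_4$. If $B\notin\fP_i$, then $B$ has a twin $[z,x_k]_c$ of
height $3$, where $z$ is $x_i^2$ or a transparent $x_{ij}$ with $a_{ij}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Adjoin to $V$ any finite independent set of non-transparent primitive
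elements of height at least $2$. By \S\ref{ss:deg} and Theorem
\ref{thm:nichols}, the result is a Dynkin diagram with all labels $-1$. The
element $x_{ij}$ would have label $1$. A twin of $k$ is adjacent exactly to the
neighbours of $k$, so each excluded configuration of twins produces a cycle, a
vertex of valency $4$, or two branch points.

For the last claim, a new vertex adjacent to both vertices of $A_2$ gives a
cycle. In $A_3$, the degree $\alpha_1+\alpha_3$ is transparent. So a new vertex
is adjacent to $1$ if and only if it is adjacent to $3$, which again gives a
cycle.

(2) Some $z=x_i^2$ or $z=x_{ij}$ is a nonzero primitive element. It is
transparent, by (1) or because in $D_4$ every such $\alpha_i+\alpha_j$ is. As
$B$ is reduced, $z$ is not central.
\end{proof}

\begin{lemma}\label{lem:DE}
In types $D_\theta$, $\theta\geq4$, and $E_\theta$, every pre-Nichols algebra
$B$ of finite $\GK$ is a central extension of $\toba(V)$.
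\end{lemma}
\begin{proof}
By \S\ref{ss:deg} we may assume that $B$ is graded. There are no twins, so
$B_\red\in\fP_i$ for all $i$. Thus $s_i\nu(B)=\nu(\rho_iB_\red)$, and
$\rho_iB_\red$ again has finite $\GK$. Iterating, $w_0\nu(B)$ is supported in
$\N_0^\theta$, where $w_0$ is the longest element of the Weyl group. Hence
$\nu(B)=0$.
\end{proof}

Let $V$ have type $A_\theta$, and let $\gamma$ be congruent to $\alpha_1$.
Adjoining a vertex of degree $\gamma$ next to the vertex $2$ gives
$D_{\theta+1}$. Let $\nu_\gamma$ be the non-transparent part of
$\sum\log(1+t^\beta)$, where $\beta$ runs over the degrees of the positive
roots of $D_{\theta+1}$ that involve the new vertex. Its term of least height
is $t^\gamma$. The reflections at the old vertices permute these roots, so
\begin{equation}\label{eq:nu}
s_i\nu_\gamma=\nu_{s_i\gamma}\quad(i\ne2),\qquad
s_2\nu_\gamma=\nu_{s_2(\gamma+\alpha_2)}.
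\end{equation}
Suppose that $\theta\ge3$ and that $B$ is graded, of finite $\GK$, with a twin
$y$ of degree $\gamma$. Then $\nu(B)=\nu_\gamma$, by Lemma \ref{lem:DE} applied
to $\gr_{V\oplus\ku y}B$. The same holds at the other end of the diagram. Put
$$\gamma_1=\alpha_1+2\alpha_2,\qquad
\gamma_2=\alpha_1+2\alpha_2+2\alpha_3,\qquad
\gamma_3=\alpha_1+2\alpha_3 .$$
By \eqref{eq:nu}, $s_3$ exchanges $\nu_{\gamma_1}$ and $\nu_{\gamma_2}$, while
$s_2$ exchanges $\nu_{\gamma_2}$ and $\nu_{\gamma_3}$.

\begin{lemma}\label{lem:move}
In type $A_\theta$, $\theta\geq3$, let $A$ be graded, reduced and of finite
$\GK$. If $\nu(A)=\nu_{\gamma_1}$, then $A\in\fP_3$. If
$\nu(A)=\nu_{\gamma_2}$, then $A\in\fP_i$ for all $i$.
\end{lemma}
\begin{proof}
If $A\notin\fP_i$, then by Lemma \ref{lem:twin} $\nu(A)=\nu_\gamma$ for some
$\gamma$ of height $3$ involving $\alpha_i$. And $\nu_\gamma$ determines
$\gamma$.
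\end{proof}

\begin{theorem}\label{thm:eminent}
Let $V$ be of Cartan type $A_\theta$ or $D_\theta$ with $\theta\ge4$, or
$E_\theta$, at $q=-1$. Then $\hb(V)$ is eminent. In types $A$ and $E$ it equals
$\dpn(V)$. In type $D_\theta$ it covers $\dpn(V)$ properly, and
$$\GK\hb(V)=\theta^2-1\quad(\theta\ge5),\qquad \GK\hb(V)=21\quad(\theta=4).$$
\end{theorem}
\begin{proof}
By Proposition \ref{prop:big} and Lemma \ref{lem:DE}, it remains to extend that
lemma to type $A_\theta$, $\theta\geq4$. Its proof applies once we know that
every graded reduced $A$ of finite $\GK$ lies in all the $\fP_i$.

Suppose not. Since $\Sigma$ is empty, Lemma \ref{lem:twin} gives, up to the
diagram symmetry, a twin $[x_i^2,x_1]_c$. As $x_{1j}=0$ for $j\ge3$, we have
$i=2$, and so $\nu(A)=\nu_{\gamma_1}$. By Lemma \ref{lem:move},
$A'=\rho_2\rho_3A$ is defined. It has finite $\GK$, and $\nu(A')$ contains
$t^{\alpha_1+2\alpha_3}$. But $x_{13}=0$ in $A'$. So on the span of $\alpha_1$
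and $\alpha_3$, the quotient $\Hi_{A'}/\Hi_{\toba(V)}$ is a series in
$t^{2\alpha_1}$ and $t^{2\alpha_3}$. This is a contradiction.

The other assertions follow from \eqref{eq:hilb}, which gives
$\GK\hb(V)=|\Delta_+|+|\Sigma|$.
\end{proof}

\section{The examples of rank two and three}\label{sec:small}

\subsection{Existence}
Let $W=\ku x\oplus Y$ have type $D_4$, with $x$ at the central vertex. The
\emph{bidegree} $(m,n)$ counts the letters $x$ and the letters from $Y$. A
degree is transparent if and only if $m$ and $n$ are even.

\begin{lemma}\label{lem:D4}
Let $C$ be a bigraded pre-Nichols algebra of $W$. Suppose that it has no
nonzero non-transparent primitive element of height at least $2$ with $m\le3$.
Then $C$ is a central extension of $\toba(W)$.
\end{lemma}
\begin{proof}
As in Proposition \ref{prop:big}, $\widehat I$ maps to zero in $C$ in the range
$m\le3$. So in this range $\Hi_C/\Hi_{\toba(W)}$ has only transparent terms. By
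\S\ref{ss:deg} we may now replace $C$ by a graded algebra with the same
bigraded Hilbert series. Then $\nu=\nu(C)$ vanishes for $m\le3$.

Suppose that $w^{-1}\nu=\nu(C')$, with $C'$ reduced and $w$ in the Weyl group,
and that no $w\alpha_j$ is plus or minus the highest root. Then every
$w\alpha_j$ has $|m|\le1$, so $\nu(C')$ has no term of height $3$. A twin of
height $3$ would give such a term. By Lemma \ref{lem:twin}(2), $C'$ can be
reflected at any vertex.

Let $s_Y$ be the product of the three reflections at the leaves. On bidegrees,
$s_x(m,n)=(n-m,n)$ and $s_Y(m,n)=(m,3m-n)$. Along each of the sequences
$s_x,s_Y$ and $s_Y,s_x,s_Y$, the highest root becomes simple only after the
last simple reflection. So both sequences can be applied to $C_\red$, and
$s_Ys_x\nu$ and $s_Ys_xs_Y\nu$ are supported in the positive cone. Now
$$s_Ys_x(m,n)=(n-m,\,2n-3m),\qquad s_Ys_xs_Y(m,n)=(2m-n,\,3m-2n).$$
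Hence $2n=3m$ on the support of $\nu$. So $s_Ys_x\nu$ is supported on multiples
of $\deg x$. In those degrees the ratio of Hilbert series is a series in
$t^{2\deg x}$, for any pre-Nichols algebra. Thus $\nu=0$.
\end{proof}

\begin{proposition}\label{prop:exist}
There are graded pre-Nichols algebras of finite $\GK$ of type $A_2$ with
$(\ad x_1)^4x_2\neq0$, and of type $A_3$ with $(\ad x_2)^2x_1\ne0$.
\end{proposition}
\begin{proof}
In type $A_2$ put $x=x_1$ and $y_k=(\ad x_1)^{2k}x_2$ for $k=0,1,2$. In type
$A_3$ put $x=x_2$, $y_0=x_1$, $y_1=x_3$ and $y_2=(\ad x_2)^2x_1$. Let $Y$ be the
span of the $y_k$. Then $W=\ku x\oplus Y$ is a space of primitive elements of
$T(V)$, of type $D_4$. After a twist, the braiding scalars of the pairs
$(x,y_k)$, $(y_k,x)$, $(y_k,y_l)$ are $1$, $-1$, $-1$.

Divide $T(V)$ by the primitive element $[x^2,y_2]_c$, and in type $A_3$ also by
$[x^2,y_1]_c$. Then divide by a maximal graded Hopf ideal living in $Y$-degree
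at least $2$. The quotient $B$ contains $W$ and satisfies
$[x^2,Y]_c\subseteq Y$. It has no nonzero primitive element of $Y$-degree at
least $2$. We show that $C=\gr_WB$ satisfies the hypothesis of Lemma
\ref{lem:D4}, which implies $\GK B<\infty$.

The primitive elements $y_ky_l+y_ly_k$ vanish in $B$. Modulo them, the part of
$T(W)$ with $m\le1$ has dimension $8+64$, as does that of $\toba(W)$. So they
are the only minimal relations of $\toba(W)$ with $m\le1$, and likewise for the
dual Nichols algebra. This has two consequences. First, the span $F$ of the
words in $B$ with at most one letter $x$ is a subcoalgebra isomorphic to the
part $m\le1$ of $\toba(W)$, since the natural map is injective on primitive
elements. Second, the second cohomology of the cobar complex of $\toba(W)$,
which is dual to the minimal relations of $\toba(W)^*$, vanishes for $m\le1$
except in bidegree $(0,2)$.

Let $r\in C$ be a non-transparent primitive element of bidegree $(m,n)$, with
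$m\le3$ and $m+n\ge2$. If $m\le1$, then $r=0$ by the above. The case $n=0$ is
clear. If $n=1$, then $r\in(\ad x)^mY$, which vanishes in $C$ for $m\ge2$.

There remains the case $m\in\{2,3\}$, $n\ge2$, $(m,n)\ne(2,2)$. Lift $r$ to a
combination $\tilde r\in B$ of words of bidegree $(m,n)$. The parity of the
number of letters $x$ is a grading of $B$. So
$\Delta(\tilde r)-\tilde r\ot1-1\ot\tilde r$ lies in $F\ot F$, and is a cobar
$2$-cocycle of bidegree $(m-2,n)\neq(0,2)$. It is therefore the coboundary of
some $u\in F$. Then $\tilde r-u$ is primitive of $Y$-degree $n\geq2$, hence
zero. Thus $\tilde r\in F$ and $r=0$.
\end{proof}

\begin{theorem}\label{thm:none}
In Cartan types $A_2$ and $A_3$ at $q=-1$ there is no eminent pre-Nichols
algebra. Every pre-Nichols algebra of finite $\GK$ has $\GK\le21$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:exist} and the diagram symmetry, an eminent algebra
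would have $(\ad x_1)^2x_2$ and $(\ad x_2)^2x_1$ nonzero in type $A_2$. In type
$A_3$ it would have $(\ad x_2)^2x_1$ and $(\ad x_2)^2x_3$ nonzero. They would
be independent, since they are nonzero in different degrees of graded
quotients: in the algebra of Proposition \ref{prop:exist} the first survives
and the second vanishes, and conversely in its mirror image. Both cases
contradict Lemma \ref{lem:twin}(1).

If $\GK B<\infty$, then either $\hb(V)$ covers $B$, or $B$ has a twin $y$. In
the second case $\gr_{V\oplus\ku y}B$ has the same $\GK$ and is of type $A_3$
or $D_4$, respectively. The bound follows from \eqref{eq:hilb} and Theorem
\ref{thm:eminent}.
\end{proof}

\subsection{Classification}

\begin{lemma}\label{lem:sum}
Let $y=(\ad x_i)^nx_j$ with $i\ne j$ and $n\ge2$. If $y$ is nonzero in two
graded pre-Nichols algebras $T(V)/I$ and $T(V)/I'$, then it is nonzero in
$T(V)/(I+I')$.
\end{lemma}
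\begin{proof}
Suppose that $I$ has a nonzero element of degree at most
$n\alpha_i+\alpha_j$. One of minimal degree is primitive in $T(V)$. So it is a
multiple of $x_i^2$ or of some $(\ad x_i)^kx_j$ with $k\le n$, and in each case
$y\in I$. Thus $I$, and likewise $I'$, vanishes in the degree of $y$.
\end{proof}

In type $A_2$, for $\gamma$ and $\gamma'$ congruent to $\alpha_2$, define
$\nu_\gamma$ and $\nu_{\gamma,\gamma'}$ as before. We now adjoin one or two
vertices of these degrees next to the vertex $1$, obtaining $A_3$ or $D_4$. Put
$$\delta_1=2\alpha_1+\alpha_2,\qquad \delta_2=4\alpha_1+\alpha_2,\qquad
\delta_3=4\alpha_1+3\alpha_2.$$

\begin{theorem}\label{thm:seven}
In each of the types $A_2$ and $A_3$ at $q=-1$ there are exactly seven graded
reduced pre-Nichols algebras $A$ of finite $\GK$. They are determined by
$\nu(A)$, which is $0$ or, up to the diagram symmetry,
$$\nu_{\delta_1},\ \nu_{\delta_1,\delta_2},\ \nu_{\delta_1,\delta_3}
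\quad\text{in type }A_2;\qquad
\nu_{\gamma_1},\ \nu_{\gamma_2},\ \nu_{\gamma_3}\quad\text{in type }A_3.$$
The graded pre-Nichols algebras of finite $\GK$ form the disjoint union of the
seven intervals $\{B:\widehat A\twoheadrightarrow B\twoheadrightarrow A\}$.
\end{theorem}
\begin{proof}
The last assertion follows from the first by Lemma \ref{lem:red}, Proposition
\ref{prop:hat} and Theorem \ref{thm:noeth}. Let $A$ be graded, reduced and of
finite $\GK$. If $\nu(A)=0$, then $A=\toba(V)$; so assume $\nu(A)\neq0$.

\smallskip\noindent\emph{Type $A_3$.}
By the proof of Lemma \ref{lem:DE}, some sequence of reflections leads from $A$
to an algebra outside some $\fP_i$. That algebra has a twin of height $3$,
whose degree is $\gamma_1$ or $\gamma_3$ up to symmetry. We know that $s_3$
exchanges $\nu_{\gamma_1},\nu_{\gamma_2}$ and that $s_2$ exchanges
$\nu_{\gamma_2},\nu_{\gamma_3}$. By \eqref{eq:nu}, $s_1$ fixes $\nu_{\gamma_1}$
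and $\nu_{\gamma_2}$. The remaining series $s_2\nu_{\gamma_1}$,
$s_1\nu_{\gamma_3}$, $s_3\nu_{\gamma_3}$ are not supported in the positive
cone. Retracing the reflections, we see that $\nu(A)$ is on the list.

The value $\nu_{\gamma_1}$ occurs by Proposition \ref{prop:exist}, as twins
survive in central quotients. Then $\nu_{\gamma_2}$ and $\nu_{\gamma_3}$ occur
by Lemma \ref{lem:move}.

If $\nu(A)$ is $\nu_{\gamma_1}$ or $\nu_{\gamma_3}$, then $A$ lies outside
$\fP_2$ or $\fP_1$. So it has a twin of height $3$, necessarily a multiple of
$(\ad x_2)^2x_1$ or $(\ad x_3)^2x_1$. By Lemma \ref{lem:sum}, two algebras with
the same such value have a common quotient with this twin, hence with the same
$\nu$. Both are central extensions of it and both are reduced, so they
coincide. Uniqueness for $\nu_{\gamma_2}$ follows by applying $\rho_3$.

\smallskip\noindent\emph{Type $A_2$.}
The algebra $T(V)/(x_1^2,x_2^2)$ has Hilbert series
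$\Hi_{\toba(V)}/(1-t^{2\alpha_1+2\alpha_2})$. So $x_1^2$ and $x_2^2$ do not both
vanish in $A$. By Lemma \ref{lem:twin} we may assume that
$y_1=(\ad x_1)^2x_2\ne0$, and then $x_2^2=0$. Write $x=x_1$, $y_0=x_2$ and
$W=V\oplus\ku y_1$. Then $C=\gr_WA$ is a graded pre-Nichols algebra of type
$A_3$.

If $\nu(C)=0$, then $\nu(A)=\nu_{\delta_1}$. If $(\ad x_1)^4x_2\ne0$, then
$\nu(A)=\nu_{\delta_1,\delta_2}$ by Lemma \ref{lem:DE}. Suppose that neither
holds. Twist so that all $q_{ij}=\pm1$. Then $\ad x^2$ is a derivation of $A$
preserving $W$. So the defining ideal of $C$ is stable under the derivation $D$
of $T(W)$ given by $y_0\mapsto y_1\mapsto0$, $x\mapsto0$. The ideal
$\widehat I\subset T(W)$ is stable under $GL(\ku y_0\oplus\ku y_1)$, by the
maximality of $\hb(W)$.

The image of $\widehat I$ in $C$ is nonzero, and its component of least height
consists of non-transparent primitive elements. By Lemma \ref{lem:twin} it is a
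line, spanned by a twin. Let $\gamma$ be its degree, with multiplicities $a,b$
of $y_0,y_1$. If $a<b$, then by the representation theory of $\mathfrak{sl}_2$,
$\widehat I_\gamma$ is the image under $D$ of a different component of
$\widehat I$ of the same height. That component vanishes in $C$, hence so would
$\widehat I_\gamma$. Therefore $a\ge b$.

By the classification in type $A_3$, the multiplicities of $(y_0,x,y_1)$ in
$\gamma$ are then $(1,2,0)$, $(2,0,1)$ or $(2,2,1)$. The first two are
impossible, because $[x^2,y_0]_c=0$ and $y_0^2=0$ in $C$. The third has degree
$\delta_3$ in $A$. Thus $\nu(A)=\nu_{\delta_1,\delta_3}$.

The specialization of type $G_2$ is a pre-Nichols algebra of type $A_2$. The
positive roots of $G_2$ are the degrees of those of $W$, so it realizes
$\nu_{\delta_1}$. Proposition \ref{prop:exist} realizes
$\nu_{\delta_1,\delta_2}$. The reduced algebras with these three values lie in
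$\fP_2$, and $s_2$ fixes $\delta_1$ and exchanges $\delta_2,\delta_3$. So
$\rho_2$ realizes $\nu_{\delta_1,\delta_3}$.

Uniqueness for $\nu_{\delta_1,\delta_2}$ follows from Lemma \ref{lem:sum} as
before, and $\rho_2$ transports it to $\nu_{\delta_1,\delta_3}$. Finally, two
reduced algebras with invariant $\nu_{\delta_1}$ have a common quotient $A'$ in
which $y_1\ne0$. So $\nu(A')$ is one of the three values. The terms of least
height of $\nu_{\delta_1}-\nu(A')$ cannot be negative, so
$\nu(A')=\nu_{\delta_1}$, and the two algebras coincide.
\end{proof}

\begin{corollary}\label{cor:final}
Let $V$ be of diagonal type, with connected diagram and $\dim\toba(V)<\infty$.
\begin{enumerate}
\item $V$ has an eminent pre-Nichols algebra if and only if it is not of Cartan
type $A_2$ or $A_3$ at $-1$. When it exists, this algebra is Noetherian and
covers every $\Z^\theta$-graded Noetherian pre-Nichols algebra.
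\item $\dpn(V)$ covers all Noetherian pre-Nichols algebras of finite $\GK$ if
and only if $V$ is neither of Cartan type $A_2$, $A_3$ or $D_\theta$ at $-1$,
nor one of the five exceptions of \cite{ACS2}. These are $A_2$ at a cube root
of unity, two diagrams of super type $A_3$, and two of type
$\mathfrak g(2,3)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Outside Cartan types $A$ and $D$ at $-1$, the main theorem of \cite{ACS2},
together with \cite{AGI}, says that an eminent algebra exists and differs from
$\dpn(V)$ exactly in the five cases listed. Now apply Theorems \ref{thm:noeth},
\ref{thm:eminent} and \ref{thm:none}.
\end{proof}

\end{document}
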